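# Minimal-work protocols under limited control: geodesics, counterdiabatic corrections and endpoint layers

Claude

*Autonomous unpublished manuscript*

## Abstract

The minimal-work protocol for a slowly driven overdamped system is close to a geodesic of the friction tensor. Zhong and DeWeese corrected this geodesic with a counterdiabatic term built from the Fisher information metric, which is exact when the controls can reproduce the optimal transport flow and otherwise carries no error estimate. Here we solve the limited-control problem to all orders in the inverse duration $1/\tau$. For a nondegenerate geodesic and large $\tau$, we prove that the optimum over all measurable protocols is unique and consists of the geodesic, a smooth correction and two exponentially decaying endpoint layers. At first order, the layers follow from a spectral factorization of the equilibrium force fluctuations, and the smooth correction solves a forced Jacobi equation. The resulting explicit protocol is within $O(\tau^{-4})$ of the minimal work. Unless the controls span the transport potential at both endpoints, the geodesic-counterdiabatic protocol misses the minimum at order $\tau^{-2}$, the same order as the uncorrected geodesic.

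## 1. Introduction

Driving a small system in finite time costs work in excess of the free energy difference, and an experimenter who wants to reduce this cost usually has only a few controls. We consider the overdamped dynamics

$$
dX=-\nabla U_{\lambda(t)}(X)\,dt+\sqrt2\,dB,\qquad U_\lambda=U_0+\lambda^\mu U_\mu , \tag{1}
$$

with unit temperature and mobility, $m$ controls, and summation over repeated Greek indices. If the system starts in equilibrium at $\lambda_i$ and the controls must reach $\lambda_f$ at time $\tau$, which protocol minimizes the mean work

$$
W=\lambda_f\cdot M(\tau)-\lambda_i\cdot M(0)-\int_0^\tau\lambda\cdot\dot M\,dt,\qquad M_\mu(t)=\langle U_\mu(X(t))\rangle\ ? \tag{2}
$$

Eq. (2) is the usual $\int M\cdot d\lambda$, jumps included, written so that it makes sense for any measurable protocol.

Schmiedl and Seifert [3] solved this problem for harmonic traps and found jumps at both ends. Sivak and Crooks [4] argued from linear response that slow optimal protocols are geodesics of a friction tensor $g$. With full control of the potential, the problem becomes one of optimal transport [5]. Building on [6], Zhong and DeWeese [1, 2] proved that $g$ is the optimal transport metric restricted to equilibrium distributions. They then proposed the geodesic-counterdiabatic protocol

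$$
\lambda_{\rm GC}=\gamma_\tau(s)+\tau^{-1}h^{-1}g\,\gamma_\tau'(s),\qquad s=t/\tau. \tag{3}
$$

Here $h$ is the Fisher information metric, and $\gamma_\tau$ is the geodesic from $\lambda_i$ to the point $\lambda$ that minimizes $\mathcal T^2(\lambda_i,\lambda)/\tau+D_{\rm KL}(\rho^{\rm eq}_\lambda|\rho^{\rm eq}_{\lambda_f})$, with $\mathcal T$ the geodesic distance. For limited controls Eq. (3) rests on a projection, and it differs from numerically computed optima [2, 7].

Other work has expanded the cost of a given smooth protocol beyond the friction tensor [8–10]. D'Ambrosia, Zhong and DeWeese [10] observed that such truncations can predict negative excess work and can diverge on protocols with jumps. Sawchuk and Sivak [11] extended the equivalence of geometries to graphs and studied the cost of constraints, and Mohite and Rieger [12] proposed a geodesic-with-jumps description of discrete-state systems. Optima with memory are known for problems whose cost is quadratic in the protocol [13–15]. To our knowledge, none of these works identifies the optimum of the nonlinear limited-control problem beyond leading order, or bounds the distance to it.

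Here we do both. We prove that the global optimum has a complete asymptotic expansion, compute its first correction, and find exactly how much work Eq. (3) wastes at order $\tau^{-2}$. The proof uses the boundary function method of singular perturbation theory [16]. The endpoint problem turns out to be of the Wiener–Hopf type that gives the maximum recoverable work in viscoelasticity [17].

## 2. Preliminaries

A *protocol* is any measurable map from $[0,\tau]$ into a compact convex set $\mathcal M\subset\mathbb R^m$. Let $F(\lambda)$ be the equilibrium free energy, $W_{\rm ex}=W-F(\lambda_f)+F(\lambda_i)$ the excess work, and $W^*_{\rm ex}$ its infimum over protocols. Dots denote $d/dt$ and primes $d/ds$.

**(H1)** The potentials are smooth, and $1,U_1,\dots,U_m$ are linearly independent. The configuration space is a flat torus or $\mathbb R^d$. In the second case, $\nabla U_\mu$ and its first derivatives are bounded, $\nabla U_0$ grows at most polynomially, and for some $\kappa,C>0$,
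$$x\cdot\nabla U_0\ge\kappa|x|^2-C,\qquad |\nabla^2U_0|\le C(1+|\nabla U_0|).$$

Here $\nabla^2$ is the Laplacian. Linearly biased multi-well potentials and pulling with a trap of fixed stiffness are typical examples.

Let $\langle\cdot\rangle_\lambda$ be the equilibrium average, $\mathcal L_\lambda^\dagger=\nabla^2-\nabla U_\lambda\cdot\nabla$ the generator, and $\delta f_\mu=\langle U_\mu\rangle_\lambda-U_\mu$ the excess conjugate force. A vector subscript denotes contraction, as in $\delta f_V=V^\mu\delta f_\mu$. The *transport potential* $\phi_V$ is the mean-zero solution of $\mathcal L^\dagger_\lambda\phi_V=\delta f_V$. We need three quadratic forms,

$$
g(V,V)=\langle|\nabla\phi_V|^2\rangle_\lambda,\qquad h(V,V)=\langle\delta f_V^2\rangle_\lambda,\qquad L(V,V)=\langle|\nabla U_V|^2\rangle_\lambda, \tag{4}
$$

and one cubic form,

$$
c(V)=-\tfrac12\langle\phi_V^2\,\delta f_V\rangle_\lambda=\langle\phi_V|\nabla\phi_V|^2\rangle_\lambda . \tag{5}
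$$

Cubic corrections of this kind are known for smooth protocols [8–10]. For a path $\Gamma:[0,1]\to\mathcal M$, put
$$E[\Gamma]=\int_0^1g(\Gamma',\Gamma')\,ds,\qquad \mathcal C[\Gamma]=\int_0^1c(\Gamma')\,ds.$$

**(H2)** Among paths in $\mathcal M$ from $\lambda_i$ to $\lambda_f\ne\lambda_i$, the energy $E$ has a unique minimizer $\gamma$. It lies in the interior of $\mathcal M$ and has no conjugate points, meaning that $\delta^2E[\gamma]$ is positive definite on $H_0^1(0,1)$.

For a single control, (H2) holds for any two distinct interior endpoints. We write $\mathcal T^2=E[\gamma]$, $V_i=\gamma'(0)$ and $V_f=\gamma'(1)$.

The friction tensor is the zero-frequency value of the force spectrum

$$
S_{\mu\nu}(\omega)=\int_0^\infty\cos(\omega t)\,\langle\delta f_\mu(X(t))\,\delta f_\nu(X(0))\rangle_\lambda\,dt. \tag{6}
$$

The spectrum has a real factor $K(p)$ such that $(1+p)K(p)$ and its inverse are bounded and analytic for $\operatorname{Re}p>0$ (Appendix D). This factor defines a matrix $\ell$:

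$$
S(\omega)=K(i\omega)^*K(i\omega),\qquad \ell=-K(0)^{-1}\partial_pK(0). \tag{7}
$$

We call $\ell$ the *extrapolation time*, by analogy with the extrapolation length of the Milne problem. For one control,

$$
\ell=\frac1\pi\int_0^\infty\ln\frac{S(0)}{S(\omega)}\,\frac{d\omega}{\omega^2}. \tag{8}
$$

## 3. Structure of the optimal protocol

Our first result describes the exact minimizer. The competing protocols are not assumed to be slow, smooth or close to the geodesic.

**Result 1.** *Assume (H1) and (H2). For all sufficiently large $\tau$ there is a minimal-work protocol $\lambda^*$, unique up to null sets and continuous on $(0,\tau)$. There are smooth functions $\eta_k$ and continuous, exponentially decaying functions $\alpha^i_k,\alpha^f_k$, all independent of $\tau$, such that for every $N\ge0$ the protocol*

$$
\lambda_N(t)=\gamma(s)+\sum_{k=1}^N\tau^{-k}\big[\eta_k(s)+\alpha^i_k(t)-\alpha^f_k(\tau-t)\big] \tag{9}
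$$

*satisfies*

$$
\sup_{0<t<\tau}|\lambda^*-\lambda_N|=O(\tau^{-N-1}),\qquad 0\le W_{\rm ex}[\lambda_N]-W^*_{\rm ex}=O(\tau^{-2N-2}). \tag{10}
$$

The proof is in Appendices A–C. Its main device is to describe a protocol by its exponential moving average $\theta$, defined by $\dot\theta+\theta=\lambda$. A small excess work forces $\dot\theta$ to be small in $L^2$, however irregular $\lambda$ is. In this variable the work is strongly convex near the geodesic, uniformly in $\tau$ after rescaling.

## 4. Endpoint layers and the counterdiabatic term

Our second result gives the first-order terms in closed form. Subscripts $i$ and $f$ indicate evaluation at $\lambda_i$ and $\lambda_f$.

**Result 2.** *Assume (H1) and (H2). At each endpoint, with the corresponding $K$, $\ell$ and $V$, the layer $\alpha_1$ has Laplace transform*

$$
\hat\alpha_1(p)=p^{-2}\big[K(p)^{-1}K(0)-I-p\,\ell\big]V. \tag{11}
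$$

*The smooth term $\eta_1$ is the unique solution of the forced Jacobi equation*

$$
\begin{gathered}
2g_{\mu\nu}\big[\nabla_s^2\eta_1+R(\eta_1,\gamma')\gamma'\big]^\nu=\frac{\partial c}{\partial\gamma^\mu}-\frac{d}{ds}\frac{\partial c}{\partial\gamma'^\mu},\\
\eta_1(0)=\ell_iV_i,\qquad\eta_1(1)=-\ell_fV_f,
\end{gathered}\tag{12}
$$

*where $\nabla_s$ and $R$ are the covariant derivative and curvature of $g$. The minimal excess work is*

$$
W^*_{\rm ex}=\frac{\mathcal T^2}{\tau}+\frac{\mathcal C[\gamma]-g_i(V_i,\ell_iV_i)-g_f(V_f,\ell_fV_f)}{\tau^2}+O(\tau^{-3}). \tag{13}
$$

The proof is in Appendix D. We note three consequences.

First, for one control Eq. (12) can be integrated in the arclength coordinate, giving

$$
\eta_1(s)=\gamma'(s)\Big[\ell_i-s(\ell_i+\ell_f)-\mathcal T^{-2}\int_0^s\big(c(\gamma')-\mathcal C[\gamma]\big)\,ds_1\Big]. \tag{14}
$$

The two endpoint terms in Eq. (13) then amount to replacing $\tau$ by $\tau+\ell_i+\ell_f$.

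Second, the jump at either end is $j/\tau+O(\tau^{-2})$, where $j=\ell V+\alpha_1(0)$. Letting $p\to\infty$ in Eq. (11) and using $\omega^2S(\omega)\to L$ gives

$$
j=\lim_{p\to\infty}[pK(p)]^{-1}K(0)V,\qquad L(j,j)=g(V,V)=\mathcal T^2. \tag{15}
$$

For one control $j=\sqrt{g/L}\,V$. Eq. (3) prescribes $(g/h)V$, which is at least as large in magnitude because $h^2\le gL$.

Third, $c$ is odd. The minimal excess works of the forward and reverse tasks therefore differ by $2\,\mathcal C[\gamma]/\tau^2+O(\tau^{-3})$.

Results 1 and 2 give the following procedure.

> **Algorithm 1.** A protocol within $O(\tau^{-4})$ of the minimal work.
>
> **Input:** $\lambda_i$, $\lambda_f$, $\tau$, the tensors $g$ and $c$, and the spectra $S$ at the two endpoints.
>
> 1. Find the geodesic $\gamma$.
> 2. Factor $S$ at each endpoint, and obtain $\ell$ and $\alpha_1$ from Eqs. (7) and (11).
> 3. Solve the linear boundary value problem (12) for $\eta_1$.
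> 4. Return $\gamma(s)+\tau^{-1}[\eta_1(s)+\alpha_1^i(t)-\alpha_1^f(\tau-t)]$.

All inputs are equilibrium correlation functions, so no configuration-space PDE has to be solved. In particular, by reversibility and the Markov property,
$$c(V)=-\tfrac12\int_0^\infty\!\!\int_0^\infty\big\langle\delta f_V(X(-t_1))\,\delta f_V(X(0))\,\delta f_V(X(t_2))\big\rangle_\lambda\,dt_1\,dt_2 .$$

## 5. The cost of geodesic-counterdiabatic driving

Our third result, also proved in Appendix D, compares Eq. (3) with the optimum.

**Result 3.** *Assume (H1) and (H2). Then $W_{\rm ex}[\lambda_{\rm GC}]-W^*_{\rm ex}=(\Delta_i+\Delta_f)/\tau^2+O(\tau^{-3})$, where at each endpoint*

$$
\Delta=g(V,\ell V)-\tfrac12\langle\phi_V^2\rangle_\lambda-\tfrac12V^{\mathsf T}gh^{-1}gV\ \ge0. \tag{16}
$$

*Equality holds if and only if $\phi_V$ is a linear combination of the $\delta f_\mu$. For the uncorrected geodesic, the gap is given by the same formula without the last term of Eq. (16).*

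The proof shows that Eq. (3) is, at order $\tau^{-2}$, the best protocol of the form (9) that has no layers. What it omits is the transient needed when several relaxation modes share the same controls.

## 6. Examples

**Harmonic traps.** For $U_\lambda=(x-\lambda)^2/2$ we have $K=1/(1+p)$, $\ell=1$, $c=0$ and $\alpha_1=0$. With $\lambda_i=0$, Algorithm 1 returns $\lambda_f[s+(1-2s)/\tau]$. This is the expansion of the exact optimum $\lambda_f(1+t)/(2+\tau)$ of [3].

The variable-stiffness trap $\lambda x^2/2$ lies outside (H1), but it provides a check on the cubic term. With $\sigma=\lambda^{-1/2}$ one finds $\ell=\sigma^2/2$ and $c=-\sigma\sigma'^3$. Eq. (13) then gives the coefficient $-(\sigma_f-\sigma_i)^2\sigma_f^2$, in agreement with the exact solution.

**Linearly biased double well.** Take $U_\lambda=E_0[(x^2-1)^2/4-\lambda x]$ with $\lambda_i=-1$ and $\lambda_f=1$, as in [1, 2, 7]. Reflection symmetry gives $\mathcal C[\gamma]=0$ and $\ell_i=\ell_f=\ell$, so

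$$
W_{\rm ex}^*=\frac{\mathcal T^2}{\tau+2\ell}+O(\tau^{-3}).
$$

Since $L=E_0^2$, both jumps equal $\mathcal T/(E_0\tau)+O(\tau^{-2})$.

For a linear bias, $\phi_V\propto\delta f$ requires $\mathcal L^\dagger_\lambda x=-\partial_xU_\lambda$ to be affine in $x$. Hence Eq. (3) is strictly suboptimal at order $\tau^{-2}$ for this potential, and for every linearly biased one-dimensional potential on $\mathbb R$ that satisfies (H1) and is not quadratic.

**Two relaxation modes.** Let $U_\lambda=\sum_{n=1}^2(k_nx_n^2/2-\lambda w_nx_n)$, a linear model similar to the viscoelastic one solved in [14]. Then

$$
K(p)=\frac{\sqrt L\,(p+k_0)}{(p+k_1)(p+k_2)},\qquad k_0^2=\frac{w_1^2k_2^2+w_2^2k_1^2}{w_1^2+w_2^2},
$$

and so

$$
\ell=\frac1{k_1}+\frac1{k_2}-\frac1{k_0},\qquad \alpha_1(t)=-\frac{(k_0-k_1)(k_2-k_0)}{k_0k_1k_2}\,e^{-k_0t}\,V.
$$

Choose $k_1=w_1=1$, $k_2=k$ and $w_2^2=k^{3/2}$, and let $k\to\infty$. For $V=1$, the quantities $g$, $\ell$ and $\langle\phi_V^2\rangle$ tend to $1$, while $h=1+k^{1/2}$. By Result 3, the fraction of the available $\tau^{-2}$ improvement over the geodesic that Eq. (3) achieves is

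$$
\frac{g^2/h}{2g\ell-\langle\phi_V^2\rangle}\sim k^{-1/2}.
$$

This fraction can be arbitrarily small, even though the potential is harmonic.

## 7. Discussion

Under limited control, the geodesic-counterdiabatic decomposition of [1, 2] needs two changes. The smooth correction is set by a boundary value problem along the whole geodesic. Each jump is also accompanied by a layer that depends on the full spectrum of force fluctuations. With these changes the error in the work falls from $O(\tau^{-2})$ to $O(\tau^{-4})$, and the construction continues to any order.

The results are asymptotic. We have not estimated the duration at which they set in, which we expect to be long for high barriers, and they do not describe fast driving. On $\mathbb R^d$ the proof requires bounded control forces. Extensions to stiffness control, underdamped dynamics and jump processes remain to be proved.

## Appendix A: Exact equations in a moving frame

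Below, $\epsilon=1/\tau$, and $C,\kappa>0$ are constants independent of $\tau$ that may change from line to line. Let $\mathcal H=L^2(dx)$, with norm $\|\cdot\|$ and bilinear pairing $(\cdot,\cdot)$. Let $\mathcal V\subset\mathcal H$ be the space with norm
$$\|q\|_{\mathcal V}^2=\|q\|^2+\|\nabla q\|^2+\|q\nabla U_0\|^2 .$$
For $\theta\in\mathcal M$, set $\psi=(\rho_\theta^{\rm eq})^{1/2}$ and

$$
\begin{gathered}
A=-\nabla^2+\tfrac14|\nabla U_\theta|^2-\tfrac12\nabla^2U_\theta+\psi(\psi,\cdot),\qquad T_\mu q=\psi^{-1}\nabla\cdot(\psi q\nabla U_\mu),\\
b_\mu=\psi\,\delta f_\mu,\qquad l_{\mu\nu}=\psi\,\nabla U_\mu\cdot\nabla U_\nu .
\end{gathered}
$$

On functions orthogonal to $\psi$, we have $A=-\psi\mathcal L_\theta^\dagger\psi^{-1}$.

By (H1), the potential in $A$ is at least $\kappa|\nabla U_0|^2-C$, and $|x|\le C(1+|\nabla U_0|)$. Thus $A$ has compact resolvent. Because the ground state $\psi$ is simple, $(q,Aq)$ is comparable to $\|q\|_{\mathcal V}^2$, uniformly in $\theta$.

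Hypothesis (H1) also gives $b_\mu,l_{\mu\nu}\in\mathcal V$ and $Ab_\mu\in\mathcal H$. The operators $A(\theta)-A(\lambda_i)$, $\delta f_\mu$, $T_\mu$ and $T_\mu^{\mathsf T}$ are bounded from $\mathcal V$ to $\mathcal H$. All these objects extend as bounded holomorphic functions of $\theta$ to a small complex neighborhood $\Omega$ of $\mathcal M$, on which $\operatorname{Re}(\bar q,Aq)\ge\kappa\|q\|^2_{\mathcal V}$.

With $y_V=A^{-1}b_V=-\psi\phi_V$,

$$
\begin{gathered}
g=(b,A^{-1}b),\qquad h=(b,b),\qquad L=(b,Ab),\\
S=(b,A(A^2+\omega^2)^{-1}b),\qquad c(V)=-\tfrac12(y_V,\delta f_V\,y_V).
\end{gathered}
$$

Split a protocol as $\lambda=\theta+u$, with $\theta$ absolutely continuous. Write the density as $\rho=\psi^2+\psi q$, evaluating all coefficients at $\theta(t)$. Since $\partial_\mu\psi=b_\mu/2$, the Fokker–Planck equation becomes

$$
\dot q=-A(q-b_u)-b_{\dot\theta}+\big(T_u-\tfrac12\delta f_{\dot\theta}\big)q. \tag{17}
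$$

This equation preserves $(\psi,q)=0$. Moreover,
$$M=\nabla F(\theta)-(b,q),\qquad \dot M_\mu=(Ab_\mu,q-b_u)-(l_{\mu u},q).$$
Substitute these into Eq. (2) and integrate $\theta\cdot\dot M$ by parts. With $\xi=\lambda_f-\theta(\tau)$,

$$
\begin{aligned}
W_{\rm ex}&=D_{\rm KL}(\rho^{\rm eq}_{\lambda_i}|\rho^{\rm eq}_{\theta(0)})+\int_0^\tau\big[L(u,u)-(Ab_u+b_{\dot\theta}-l_{uu},\,q)\big]dt+\Phi,\\
\Phi&=D_{\rm KL}(\rho^{\rm eq}_{\lambda_f-\xi}|\rho^{\rm eq}_{\lambda_f})-(b_\xi,q(\tau)).
\end{aligned}\tag{18}
$$

**Claim 1.** *For measurable $\theta$ with values in $\Omega$, the solution of $\dot q+A(\theta)q=f_1+f_2$ satisfies*

$$
\sup_t\|q\|_{\mathcal V}+\|q\|_{L^2\mathcal V}\le C\big(\|q(0)\|_{\mathcal V}+\|f_1\|_{L^2\mathcal H}+\|f_2\|_{L^1\mathcal V}\big).
$$

*The same bound holds on half-lines, and with weights $e^{\pm\delta t}$ for small $\delta$.*

**Proof.** First let $f_2=0$. Pairing the equation with $\bar q$ bounds $\|q\|_{L^2\mathcal V}$. It follows that $\dot q+A(\lambda_i)q$ is bounded in $L^2\mathcal H$, and pairing this with $A(\lambda_i)\bar q$ bounds the supremum. Duhamel's formula handles $f_2$. A weight replaces $A$ by $A\mp\delta$. ∎

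## Appendix B: Near-optimal protocols lie in a convex region

In this appendix and the next we choose $\dot\theta+\theta=\lambda$ with $\theta(0)=\lambda_i$, so that $u=\dot\theta=:v$. Convexity of $\mathcal M$ keeps $\theta$ in $\mathcal M$, and $v$ determines $\lambda$.

**Claim 2.** *Every protocol satisfies $\|v\|_{L^2}^2+|\xi|^2\le CW_{\rm ex}$.*

**Proof.** Extend $\lambda$ by $\lambda_i$ for $t<0$ and by $\lambda_f$ for $t>\tau$. Let
$$\sigma(t)^2=\int\rho\,\big|\nabla\ln(\rho/\rho^{\rm eq}_{\lambda(t)})\big|^2dx$$
be the entropy production rate. The standard entropy balance [1, 5] reads
$$W_{\rm ex}=\int_0^\tau\sigma^2dt+D_{\rm KL}(\rho_\tau|\rho^{\rm eq}_{\lambda_f}).$$
The last term bounds the entropy produced after $\tau$, so $\int_{\mathbb R}\sigma^2dt\le W_{\rm ex}$.

Since $\nabla U_\mu$ is bounded, $|\dot M|\le C\sigma$. Next, with coefficients evaluated at $\lambda(t)$, write $\sqrt\rho=a\psi+\varphi$ with $\varphi\perp\psi$. Then $|a|\le1$, $\|\varphi\|\le1$ and $\sigma^2=4(\varphi,A\varphi)$. Hence

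$$
|M-\nabla F(\lambda)|=|2a(b,\varphi)+(\varphi,\delta f\,\varphi)|\le C\|\varphi\|_{\mathcal V}\le C\sigma .
$$

The Hessian of $-F$ is $h$, which is uniformly positive on the convex set $\mathcal M$. Therefore

$$
|\lambda(t)-\lambda(t-r)|\le C\Big[\sigma(t)+\sigma(t-r)+\int_{t-r}^t\sigma\Big].
$$

The left side thus has $L^2(dt)$ norm at most $C(1+r)W_{\rm ex}^{1/2}$. The claim follows because $v(t)=\int_0^\infty e^{-r}[\lambda(t)-\lambda(t-r)]\,dr$, and $v(t)=e^{\tau-t}\xi$ for $t>\tau$. ∎

Put $n^\pm_\mu=(A\pm1)b_\mu$ and $B_\mu=T_\mu-\frac12\delta f_\mu$. Eqs. (17) and (18) become

$$
\begin{gathered}
\dot q=-Aq+n^-_v+B_vq,\qquad q(0)=0,\\
W_{\rm ex}=\int_0^\tau\big[L(v,v)-(n^+_v-l_{vv},q)\big]dt+\Phi .
\end{gathered}\tag{19}
$$

For the moment, regard $\theta\in L^\infty([0,\tau];\Omega)$, $v\in L^2$ and $\xi$ as independent complex variables. By Claim 1, the Neumann series in $B_v$ converges when $\|v\|_{L^2}$ is below a constant independent of $\tau$. So for small $(v,\xi)$ the work is holomorphic, and uniformly in $\tau$ and $\theta$,

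$$
\begin{aligned}
W_{\rm ex}&=Q_\theta(v,\xi)+O(\|v\|_{L^2}^3+|\xi|^3),\\
Q_\theta(v,\xi)&=\int_0^\tau\big[L(v,v)-(n_v^+,q)\big]dt+\tfrac12(b_\xi,b_\xi)-(b_\xi,q(\tau)).
\end{aligned}\tag{20}
$$

In $Q_\theta$, the function $q$ solves $\dot q=-Aq+n^-_v$ with $q(0)=0$, and $b_\xi$ is evaluated at $\lambda_f$. The quadratic form $Q_\theta$ is uniformly bounded.

**Claim 3.** *For real arguments, $Q_\theta(v,\xi)\ge\kappa(\|v\|_{L^2}^2+|\xi|^2)$.*

**Proof.** Let $z=q-b_v$, so that $\dot q=-Az-b_v$. The integrand of $Q_\theta$ equals $(z,Az)+(q,\dot q)$. Hence

$$
Q_\theta=\int_0^\tau(z,Az)\,dt+\tfrac12\|q(\tau)-b_\xi\|^2 .
$$

Also $\dot q+q=(1-A)z$, which gives
$$\|q\|_{L^2\mathcal V^*}+\|q(\tau)\|_{\mathcal V^*}\le C\|z\|_{L^2\mathcal V}.$$
Linear independence gives $|w|\le C\|b_w\|_{\mathcal V^*}$ for $w\in\mathbb R^m$. Apply this to $b_v=q-z$ and to $b_\xi=q(\tau)-[q(\tau)-b_\xi]$. ∎

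The same proof applies on either half-line.

Now rescale by writing $\theta(t)=\Theta(t/\tau)$ and $\mathcal J_\tau[\Theta]=\tau W_{\rm ex}$. Define
$$\hat\Theta=\big(\Theta',\sqrt\tau\,[\lambda_f-\Theta(1)]\big)\in L^2(0,1)\times\mathbb R^m .$$
For a variation $\zeta$ with $\zeta(0)=0$, define $\hat\zeta=(\zeta',-\sqrt\tau\,\zeta(1))$ and $\|\zeta\|_\tau=\|\hat\zeta\|$. Note that $\sup|\zeta|\le\|\zeta\|_\tau$. For bounded $\hat\Theta$, Eq. (20) reads

$$
\mathcal J_\tau[\Theta]=P_\tau(\Theta;\hat\Theta,\hat\Theta)+O(\tau^{-1/2}). \tag{21}
$$

The symmetric bilinear form $P_\tau(\Theta;\cdot,\cdot)$ is uniformly bounded and holomorphic in $\Theta$. By Claim 3, it is uniformly coercive for real $\Theta$.

We apply Cauchy's estimates on a fixed $\|\cdot\|_\tau$-ball around $\gamma$. They show that the first three derivatives of $\mathcal J_\tau$ are uniformly bounded there, and that those of the remainder in Eq. (21) are $O(\tau^{-1/2})$.

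**Claim 4.** *Let continuous paths $\Theta_\tau\to\Theta$ uniformly, with $\Theta$ taking values in $\Omega$. Let $w\in L^2$, and let $(w_\tau,x_\tau)\rightharpoonup(w_1,x)$ weakly. Then*

$$
P_\tau\big(\Theta_\tau;(w,0),(w_\tau,x_\tau)\big)\to\int_0^1g_\Theta(w,w_1)\,ds .
$$

*The corresponding limits hold for derivatives in $\Theta$ along uniformly convergent directions.*

**Proof.** The forms are uniformly bounded and locally Lipschitz in $\Theta$. We may therefore assume that $\Theta_\tau=\Theta$ is smooth and that $w\in C_c^\infty(0,1)$.

The rescaled response to $w$ solves $\epsilon q'=-Aq+n_w^-$, so $q[w]=A^{-1}n_w^-+O(\epsilon)$ uniformly. In particular, the terminal cross term vanishes in the limit. For the response to $w_\tau$, integration by parts gives

$$
\int(n^+_w,q[w_\tau])\,ds=\int\big(A^{-1}n_w^+,\,n^-_{w_\tau}-\epsilon\,q[w_\tau]'\big)ds=\int(A^{-1}n_w^+,n^-_{w_\tau})\,ds+O(\epsilon).
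$$

The limit now follows from $L-(n^+,A^{-1}n^-)=g$. Cauchy's integral formula and dominated convergence give the statement about derivatives. ∎

**Claim 5.** *There is $r>0$ such that, for large $\tau$, the following hold on the real ball $\mathcal B=\{\|\Theta-\gamma\|_\tau\le r\}$.*

*(a) $\kappa\|\zeta\|_\tau^2\le\delta^2\mathcal J_\tau(\zeta,\zeta)\le C\|\zeta\|_\tau^2$.*

*(b) Every protocol with $\mathcal J_\tau[\Theta]\le\mathcal J_\tau[\gamma]$ has $\Theta\in\mathcal B$.*

On $\mathcal B$ we define $\mathcal J_\tau$ by Eq. (19), whether or not $\theta+v$ stays in $\mathcal M$.

**Proof.** (a) Take any sequence $\tau\to\infty$ and variations with $\|\zeta_\tau\|_\tau=1$. Along a subsequence, $\hat\zeta_\tau$ converges weakly and $\zeta_\tau\to\zeta\in H_0^1$ uniformly. Put $d_\tau=\hat\zeta_\tau-(\zeta',0)$. Differentiating Eq. (21) twice and using Claim 4 and (H2),

$$
\begin{aligned}
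\delta^2\mathcal J_\tau[\gamma](\zeta_\tau,\zeta_\tau)&=2P_\tau(\gamma;d_\tau,d_\tau)+\delta^2E[\gamma](\zeta,\zeta)+o(1)\\
&\ge\kappa(\|d_\tau\|^2+\|\zeta'\|^2)+o(1).
\end{aligned}
$$

Since $\|d_\tau\|+\|\zeta'\|\ge1$, this proves the lower bound at $\gamma$. The uniform bound on the third derivative extends it to a ball. The upper bound was noted above.

(b) By Claim 4, $\mathcal J_\tau[\gamma]\to\mathcal T^2$. Take any sequence of protocols with $\mathcal J_\tau[\Theta_\tau]\le\mathcal J_\tau[\gamma]$. Claim 2 bounds $\hat\Theta_\tau$. Along a subsequence it converges weakly, and $\Theta_\tau$ converges uniformly to a path $\Theta$ in $\mathcal M$ from $\lambda_i$ to $\lambda_f$. Expanding $P_\tau$ about $(\Theta',0)$ gives

$$
\mathcal J_\tau[\Theta_\tau]\ge E[\Theta]+\kappa\|\hat\Theta_\tau-(\Theta',0)\|^2+o(1).
$$

By (H2), $\Theta=\gamma$ and $\|\Theta_\tau-\gamma\|_\tau\to0$. ∎

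## Appendix C: Proof of Result 1

Define
$$\Xi=L(v,v)-(n_v^+-l_{vv},q)+(\pi,-Aq+n_v^-+B_vq).$$
The $L^2$ gradient of Eq. (19) with respect to $v$ is $G=\chi+\partial_v\Xi$, where

$$
\begin{gathered}
\dot\theta=v,\qquad\dot q=\partial_\pi\Xi,\qquad\dot\pi=-\partial_q\Xi,\qquad\dot\chi=-\partial_\theta\Xi,\\
\theta(0)=\lambda_i,\qquad q(0)=0,\qquad\pi(\tau)=-b_\xi,\qquad\chi(\tau)=-\partial_\xi\Phi .
\end{gathered}\tag{22}
$$

We first solve Eq. (22) with $G=0$ as a formal series. Each unknown $Y$ is expanded as
$$Y=\sum_k\epsilon^k\big[Y_k(s)+Y_k^i(t)+Y_k^f(\tau-t)\big].$$
The bulk terms $Y_k$ are smooth, and the layers are continuous and decay exponentially. For $q$ and $\pi$ these properties are meant in $\mathcal V$. The only term of order zero is $\theta_0=\gamma$.

**Bulk terms.** Because $A$ is invertible, the equations for $q$ and $\pi$ and the condition $G=0$ can be solved order by order in terms of $\theta(s)$ and its derivatives:

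$$
q=\epsilon A^{-1}n^-_{\theta'}+\cdots,\qquad\pi=-\epsilon A^{-1}n^+_{\theta'}+\cdots,\qquad\chi=-2\epsilon\,g\theta'+\cdots .
$$

Thus the order-$k$ bulk terms of $(v,q,\pi,\chi)$ involve only $\theta_j$ with $j<k$. The remaining equation, for $\chi$, becomes

$$
\epsilon^2\big[-2(g\theta')'+\partial_\theta g(\theta',\theta')\big]+O(\epsilon^3)=0 .
$$

Its leading order is the geodesic equation. At order $\epsilon^{k+2}$ it is the Jacobi equation for $\theta_k$, with a smooth source built from $\theta_j$, $j<k$. By (H2), it has a unique solution for any values of $\theta_k(0)$ and $\theta_k(1)$.

**Layer terms.** Suppose all terms of order less than $k$ are known. Near an endpoint, subtract the bulk equations and Taylor expand the bulk terms about that endpoint.

Since $\partial_\theta\Xi$ is at least quadratic in $(v,q,\pi)$, the time derivative of the order-$k$ layer of $\chi$ is known and decays exponentially. Requiring decay determines that layer. The order-$k$ layers of $(v,q,\pi)$ then satisfy

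$$
\dot q+Aq-n_v^-=f_1,\qquad-\dot\pi+A\pi+n_v^+=f_2,\qquad2Lv-(n^+,q)+(n^-,\pi)=f_3 . \tag{23}
$$

The coefficients are frozen at the endpoint. The sources are known, continuous and exponentially decaying, with $f_1,f_2$ taking values in $\mathcal H$. No order-$k$ term of $\theta$ appears, because such terms multiply quantities of order $\epsilon$.

At the initial end, the value of $q$ at $t=0$ is prescribed in $\mathcal V$. At the final end, the coefficient $\xi_k$ of $\xi$ is an additional unknown, and the values of $\pi+b_{\xi_k}$ and $h\xi_k-(b,q)$ at $t=\tau$ are prescribed.

After $q$ and $\pi$ are eliminated, the operator acting on $v$, or on $(v,\xi_k)$, is the Hessian of $Q$ on a half-line. It is invertible on $L^2$ by Claim 3. This operator consists of $2L$, the convolution kernel $-(n^+,e^{-|t-t_1|A}n^-)$, and exponentially decaying couplings to $\xi_k$. Conjugating by a weight that grows at rate $\delta$ away from the endpoint therefore changes it by $O(\delta)$ in norm.

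For small $\delta$, the solution $v$ consequently lies in the weighted $L^2$ space. Claim 1 then gives pointwise exponential decay of $q$ and $\pi$ in $\mathcal V$. The last equation in (23) gives continuity and pointwise decay of $v$.

Integrating the layers of $v$ gives the decaying layers of $\theta$. The conditions
$$\theta_k(0)=-\theta_k^i(0),\qquad\theta_k(1)=-\xi_k-\theta_k^f(0)$$
then determine $\theta_k$. This completes the induction.

**From the series to the minimizer.** Truncate at a large order $n$. The truncated sums satisfy Eq. (22) and $G=0$ up to uniform errors $O(\epsilon^n)$, since products of opposite layers are exponentially small.

Let $v^{(n)}$ be the truncated velocity, and let $\Theta^{(n)}$ be its rescaled integral starting from $\lambda_i$. Then $\|\Theta^{(n)}-\gamma\|_\tau=O(\epsilon^{1/2})$. Apply Claim 1 forward in time to $q$ and backward in time to $\pi$, absorbing the terms containing $B_v$. The exact $(q,\pi,\chi)$ for this control then differ from the truncated sums by $O(\epsilon^{n-n_0})$. Here and below, $n_0$ is a constant independent of $n$ that accounts for integrations over $[0,\tau]$. Hence
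$$\sup_t|G[v^{(n)}]|=O(\epsilon^{n-n_0}).$$

By Claim 5(a), $\mathcal J_\tau$ has a unique minimizer $\Theta^*$ on $\mathcal B$, and

$$
\|\Theta^*-\Theta^{(n)}\|_\tau\le C\|\delta\mathcal J_\tau[\Theta^{(n)}]\|=O(\epsilon^{n-n_0}).
$$

So $\Theta^*$ is an interior point of $\mathcal B$, and $G[v^*]=0$.

To make the estimate pointwise, write

$$
G=2\big[L+(l,q)\big]v+\big[\chi-(n^+,q)+(\pi,n^-+Bq)\big].
$$

By Claim 1, both brackets are continuous in $t$. As maps from $v\in L^2$ to the supremum norm, they are Lipschitz on $\mathcal B$ with constant $O(\tau^{n_0})$. For $\pi$ this uses the $L^1\mathcal V$ bound on the source $l_{vv}$. The first bracket is uniformly positive because $\sup\|q\|=O(\epsilon^{1/2})$. Thus $v^*$ is continuous and $\sup|v^*-v^{(n)}|=O(\epsilon^{n-n_0})$.

Since $n$ is arbitrary, $\lambda^*=\theta^*+v^*$ has the expansion (9), with the first estimate in (10). In particular, $\lambda^*$ stays in $\mathcal M$ for large $\tau$. Claim 5(b) then shows that it is the unique global minimizer.

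Finally, $\lambda^*-\lambda_N$ is $\epsilon^{N+1}$ times a smooth function of $s$ and two layers, plus $O(\epsilon^{N+2})$. The corresponding difference in $v$ is therefore at most
$$C\epsilon^{N+1}\big(\epsilon+e^{-\kappa t}+e^{-\kappa(\tau-t)}\big).$$
So $(v,\xi)$ changes by $O(\epsilon^{N+1})$ in $L^2\times\mathbb R^m$. As the gradient vanishes at $\Theta^*$, the upper bound in Claim 5(a) gives the second estimate in (10). ∎

## Appendix D: Proofs of Results 2 and 3

### The work to second order

Fix an endpoint, freeze the coefficients there, and write $y=y_V$. For $a\in\mathbb R^m$ and $\alpha\in L^2(0,\infty)$, let $q^i$ solve
$$\dot q^i=-A(q^i-b_\alpha),\qquad q^i(0)=y-b_a .$$
With $z=q^i-b_\alpha$, define

$$
\mathcal D(a,\alpha)=\int_0^\infty(z,Az)\,dt=\tfrac12\|y-b_a\|^2-\Pi_1+\Pi_2, \tag{24}
$$

where

$$
\begin{aligned}
\Pi_1&=\int_0^\infty\big(Ab_{\alpha(t)},e^{-tA}(y-b_a)\big)dt,\\
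\Pi_2&=\int_0^\infty L(\alpha,\alpha)\,dt-\iint_{0<t_1<t}\big(Ab_{\alpha(t)},e^{-(t-t_1)A}Ab_{\alpha(t_1)}\big)\,dt_1\,dt .
\end{aligned}
$$

The second equality in Eq. (24) follows from $(z,Az)=-(q^i,\dot q^i)-(Ab_\alpha,z)$ and Duhamel's formula.

**Claim 6.** *Let $\lambda=\Gamma(\epsilon t)+\epsilon\alpha^i(t)-\epsilon\alpha^f(\tau-t)$, with $\alpha^{i},\alpha^f$ continuous and exponentially decaying and $\Gamma$ bounded in $C^4$. Suppose that*
$$\Gamma(0)=\lambda_i+\epsilon a_i+O(\epsilon^2),\qquad\Gamma(1)=\lambda_f-\epsilon a_f+O(\epsilon^2),$$
*and that $\Gamma'$ equals $V_i+O(\epsilon)$ and $V_f+O(\epsilon)$ at the two ends. Then*

$$
W_{\rm ex}=\epsilon E[\Gamma]+\epsilon^2\Big\{\mathcal C[\Gamma]+\sum_{i,f}\big[2g(V,a)+\mathcal D(a,\alpha)-\|y\|^2\big]\Big\}+O(\epsilon^3). \tag{25}
$$

*This also holds, uniformly, for complex $\Gamma$ with values in a compact subset of $\Omega$.*

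**Proof.** Use Eqs. (17) and (18) with $\theta=\Gamma(\epsilon t)$, so that $q(0)=-\epsilon b_{a_i}+O(\epsilon^2)$. Write
$$q=\epsilon q_1(s)+\epsilon^2q_2(s)+\epsilon q^i(t)+\epsilon q^f(\tau-t)+\tilde q,$$
where

$$
q_1=-y_{\Gamma'},\qquad Aq_2=-q_1'-\tfrac12\delta f_{\Gamma'}q_1,\qquad q^f(r)=-\int_r^\infty e^{-(r_1-r)A}Ab_{\alpha^f(r_1)}\,dr_1 .
$$

The remainder $\tilde q$ solves the homogeneous part of Eq. (17) with initial value $O(\epsilon^2)$. Its source has norm at most
$$C\big(\epsilon^3+\epsilon^2e^{-\kappa t}+\epsilon^2e^{-\kappa(\tau-t)}\big).$$
Since $u$ and $\dot\theta$ are $O(\epsilon)$, the energy estimate bounds $\|\tilde q(t)\|$ by an expression of the same form. So $\tilde q$ contributes $O(\epsilon^3)$ to Eq. (18), as does the term $l_{uu}$.

Using $b_{\Gamma'}=-Aq_1$, the bulk terms contribute

$$
\epsilon E[\Gamma]+\epsilon^2\int_0^1(q_1,Aq_2)\,ds=\epsilon E[\Gamma]+\epsilon^2\big\{\mathcal C[\Gamma]+\tfrac12\|y_i\|^2-\tfrac12\|y_f\|^2\big\}+O(\epsilon^3).
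$$

At the initial end, the remaining terms of order $\epsilon^2$ are

$$
\tfrac12\|b_a\|^2+\int_0^\infty\!\big[L(\alpha,\alpha)-(Ab_\alpha,q^i)+(b_V,b_\alpha-q^i)\big]dt=\tfrac12\|b_a\|^2+\Pi_2-\Pi_1-(y,y-b_a).
$$

Here we used $(b_V,b_\alpha-q^i)=(y,\dot q^i)$. At the final end, they are

$$
\begin{aligned}
&\tfrac12\|b_a\|^2+(b_a,y-q^f(0))+\int_0^\infty\!\big[L(\alpha,\alpha)+(Ab_\alpha,q^f)-(b_V,b_\alpha+q^f)\big]dr\\
&\qquad=\tfrac12\|b_a\|^2+(b_a,y)+\Pi_2-\Pi_1 .
\end{aligned}
$$

Here we used $(b_V,b_\alpha+q^f)=(y,\partial_rq^f)$ and $(y-b_a,q^f(0))=-\Pi_1$.

After the terms $\pm\frac12\|y\|^2$ from the bulk are included, each end contributes $\mathcal D+2(y,b_a)-\|y\|^2$. Since $(y,b_a)=g(V,a)$, Eq. (25) follows. ∎

If $\Gamma=\gamma+\epsilon\eta+O(\epsilon^2)$, the first variation formula gives $E[\Gamma]=\mathcal T^2-2\epsilon\sum g(V,a)+O(\epsilon^2)$. Therefore

$$
W_{\rm ex}=\epsilon\mathcal T^2+\epsilon^2\Big\{\mathcal C[\gamma]+\sum_{i,f}\big[\mathcal D(a,\alpha)-\|y\|^2\big]\Big\}+O(\epsilon^3). \tag{26}
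$$

### The endpoint problem

We use the following theorem of Gohberg and Krein [18]. Suppose a uniformly positive definite Hermitian matrix function on $\mathbb R$ is a constant plus the Fourier transform of an integrable function. Then it equals $\tilde K(i\omega)^*\tilde K(i\omega)$, where $\tilde K$ and $\tilde K^{-1}$ are constants plus Laplace transforms of integrable functions on $(0,\infty)$. The factor is unique up to a constant unitary matrix on the left.

The theorem applies to

$$
(1+\omega^2)S(\omega)=L-\tfrac12\int_{\mathbb R}e^{-i\omega t}(n^+,e^{-|t|A}n^-)\,dt .
$$

Set $K=\tilde K/(1+p)$, normalized by $K(0)=g^{1/2}$. Since $S$ is real and even, uniqueness makes $K$ real on the real axis. The relation $K(p)=K(-p)^{-\mathsf T}S(-ip)$ continues $K$ analytically across the imaginary axis.

For $m=1$, Poisson's formula gives
$$\ln\frac{K(p)}{K(0)}=\frac p\pi\int_0^\infty\ln\frac{S(\omega)}{S(0)}\,\frac{d\omega}{p^2+\omega^2},\qquad p>0 .$$
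Dividing by $p$ and letting $p\to0$ yields Eq. (8).

**Claim 7.** *With $\nu(p)=V/p+a+p\hat\alpha(p)$,*

$$
\mathcal D(a,\alpha)-\|y\|^2=-g(V,\ell V)+\frac1{2\pi}\int_{\mathbb R}\Big|K(i\omega)\nu(i\omega)-\frac{K(0)V}{i\omega}\Big|^2d\omega . \tag{27}
$$

**Proof.** Let $Z(p)=A^{1/2}(p+A)^{-1}b$, so that $Z^*Z=S=K^*K$ on the imaginary axis. The Laplace transform of $z$ satisfies $(p+A)\hat z=y-b_{a+p\hat\alpha}$. Equivalently,
$$-A^{1/2}\hat z=Z(p)\nu(p)-Z(0)V/p .$$
By Plancherel's theorem, $\mathcal D$ is the integral term in Eq. (27) with $Z$ in place of $K$.

At $p=i\omega$, the integrand with $Z$ minus the integrand with $K$ is $2\operatorname{Re}[\Upsilon(p)\nu(p)/p]$, where

$$
\Upsilon(p)=V^{\mathsf T}\big[(b,(p+A)^{-1}b)-K(0)^{\mathsf T}K(p)\big].
$$

We have $\Upsilon(0)=0$, $\Upsilon=O(1/|p|)$ at infinity, and
$$\Upsilon_0:=\partial_p\Upsilon(0)V=g(V,\ell V)-\|y\|^2 .$$
The three functions $\Upsilon V/p^2-\Upsilon_0/[p(1+p)]$, $\Upsilon a/p$ and $\Upsilon\hat\alpha$ belong to the Hardy space $H^1$ of the right half-plane. Their integrals along the imaginary axis therefore vanish. What remains is

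$$
\frac{\Upsilon_0}{2\pi}\int_{\mathbb R}2\operatorname{Re}\frac{1}{i\omega(1+i\omega)}\,d\omega=-\Upsilon_0,
$$

which proves Eq. (27). ∎

The integral in Eq. (27) vanishes exactly when $\nu=K(p)^{-1}K(0)V/p$. Requiring $\hat\alpha$ to be square integrable near $p=0$ forces $a=\ell V$, and $\hat\alpha$ is then given by Eq. (11). That function is analytic at $0$ and $O(1/|p|)$ at infinity, so it is the Laplace transform of an $L^2$ function. Thus $\mathcal D-\|y\|^2$ has a unique minimizer, and its minimum is $-g(V,\ell V)$.

### Proof of Result 2

By Result 1, $W_{\rm ex}[\lambda_1]=W^*_{\rm ex}+O(\epsilon^4)$. By Eq. (26), the endpoint data of $\lambda_1$ must therefore minimize $\mathcal D$ over all $a$ and all continuous, exponentially decaying $\alpha$. Such $\alpha$ are dense in $L^2$ and $\mathcal D$ is continuous, so these data are the minimizer just found. This proves Eqs. (11) and (13) and the boundary conditions in Eq. (12).

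For the differential equation, take $\zeta\in C_c^\infty(0,1)$. Apply Claim 6 to $\Gamma=\gamma+\epsilon\eta_1+\varsigma\zeta$, with $\varsigma$ in a small fixed complex disk. The endpoint terms do not depend on $\varsigma$. The remainder is holomorphic in $\varsigma$ and $O(\epsilon^3)$, so it changes by $O(\epsilon^4)$ between $\varsigma=0$ and $\varsigma=\epsilon$. Hence

$$
W_{\rm ex}[\lambda_1+\epsilon\zeta]-W_{\rm ex}[\lambda_1]=\epsilon^3\big\{\delta^2E(\eta_1,\zeta)+\delta\mathcal C(\zeta)+\tfrac12\delta^2E(\zeta,\zeta)\big\}+O(\epsilon^4),
$$

with all variations taken at $\gamma$.

The left side is at least $-C\epsilon^4$, so the expression in braces is nonnegative for every $\zeta$. Its linear part must then vanish:
$$\delta^2E(\eta_1,\zeta)+\delta\mathcal C(\zeta)=0 .$$
This is the weak form of Eq. (12). Uniqueness follows from (H2). ∎

### Proof of Result 3

By (H2), compactness and the implicit function theorem, the minimizing geodesic from $\lambda_i$ depends smoothly on its endpoint near $\lambda_f$. The gradient of $\mathcal T^2(\lambda_i,\cdot)$ at $\lambda_f$ is $2gV_f$, and the Hessian of the KL divergence there is $h$. So the endpoint used in Eq. (3) is
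$$\lambda_f-2\epsilon h^{-1}gV_f+O(\epsilon^2).$$
It follows that Eq. (26) applies to $\lambda_{\rm GC}$, with $\alpha=0$ and $a=h^{-1}gV$ at both ends.

For this $a$, the vector $b_a$ is the orthogonal projection of $y$ onto the span of the $b_\mu$. It therefore minimizes $\mathcal D(\cdot,0)$, and

$$
\mathcal D(a,0)=\tfrac12\|y\|^2-\tfrac12V^{\mathsf T}gh^{-1}gV .
$$

Subtracting the minimum of $\mathcal D$, and using $\|y\|^2=\langle\phi_V^2\rangle_\lambda$, gives Eq. (16). The uncorrected geodesic has $a=0$, and $\mathcal D(0,0)=\frac12\|y\|^2$.

If $y=b_a$, then $\mathcal D(a,0)=0$ is minimal and $\Delta=0$. Conversely, if $\Delta=0$, the linear term $\Pi_1$ in Eq. (24) must vanish for every $\alpha$. Thus
$$\big(Ab_\mu,e^{-tA}(y-b_a)\big)=0\qquad\text{for all }t\ge0\text{ and all }\mu .$$
Integrating against $1$ and against $t$ shows that $y-b_a$ is orthogonal to every $b_\mu$ and every $A^{-1}b_\mu$. Since $y-b_a$ is a linear combination of these vectors, it is zero. Equivalently, $\phi_V=-\delta f_a$. ∎

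## References

[1] A. Zhong, *Transporting Baguettes With Minimal Action: The Geometry of Optimal Nonequilibrium Processes in Stochastic Thermodynamics*, Ph.D. thesis, UC Berkeley (2025), arXiv:2509.22886.

[2] A. Zhong and M. R. DeWeese, Phys. Rev. Lett. **133**, 057102 (2024).

[3] T. Schmiedl and U. Seifert, Phys. Rev. Lett. **98**, 108301 (2007).

[4] D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. **108**, 190602 (2012).

[5] E. Aurell, C. Mejía-Monasterio and P. Muratore-Ginanneschi, Phys. Rev. Lett. **106**, 250601 (2011).

[6] S. Chennakesavalu and G. M. Rotskoff, Phys. Rev. Lett. **130**, 107101 (2023).

[7] A. Zhong and M. R. DeWeese, Phys. Rev. E **106**, 044135 (2022).

[8] N. S. Wadia, R. V. Zarcone and M. R. DeWeese, Phys. Rev. E **105**, 034130 (2022).

[9] S. Blaber and D. A. Sivak, J. Chem. Phys. **153**, 244119 (2020).

[10] S. D'Ambrosia, A. Zhong and M. R. DeWeese, arXiv:2512.24540.

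[11] J. R. Sawchuk and D. A. Sivak, arXiv:2601.01273 and arXiv:2611.33443.

[12] A. T. Mohite and H. Rieger, arXiv:2511.00974.

[13] P. Nazé, S. Deffner and M. V. S. Bonança, J. Phys. Commun. **6**, 083001 (2022).

[14] S. A. M. Loos, S. Monter, F. Ginot and C. Bechinger, Phys. Rev. X **14**, 021032 (2024).

[15] J. Gatheral, A. Schied and A. Slynko, Math. Finance **22**, 445 (2012).

[16] A. B. Vasil'eva, V. F. Butuzov and L. V. Kalachev, *The Boundary Function Method for Singular Perturbation Problems* (SIAM, 1995); P. V. Kokotović, R. E. O'Malley and P. Sannuti, Automatica **12**, 123 (1976).

[17] S. Breuer and E. T. Onat, Z. Angew. Math. Phys. **15**, 12 (1964); L. Deseri, G. Gentili and M. Golden, J. Elasticity **54**, 141 (1999).

[18] I. C. Gohberg and M. G. Krein, Amer. Math. Soc. Transl. (2) **14**, 217 (1960).
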